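\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\DD}{\mathsf D}
\newcommand{\dd}{\mathsf d}
\newcommand{\Bc}{\mathcal B}
\newcommand{\Fc}{\mathcal F}
\newcommand{\Kc}{\mathcal K}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\bdot}{\boldsymbol{\cdot}}
\newcommand{\wo}[1]{\bdot{#1}^{[-1]}}

\begin{document}

\title[The omega invariant of monoids of product-one sequences]{On the omega invariant of monoids of product-one sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11B30, 11B75, 20D60, 20M13}
\keywords{product-one sequences, omega invariant, Davenport constant, dihedral groups}

\begin{abstract}
Let $G$ be a finite group with at least three elements, let $\DD(G)$ be its large Davenport constant, and let $\omega(G)$ be the omega invariant of the monoid of product-one sequences over $G$. The two are known to coincide for abelian groups and for dihedral groups of order $2n$ with $n$ odd. We prove that $\DD(G)\le\omega(G)\le\frac32(\DD(G)-1)$ for every $G$, and that the constant $\frac32$ is best possible. In particular, $\omega(G)=\DD(G)$ is false in general. We show that it is true whenever $G$ has a cyclic subgroup of index two, and so for all dihedral and all dicyclic groups.
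\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

Let $G$ be a finite group with $|G|\ge3$. A finite unordered sequence over $G$ is called product-one if its terms multiply to $1_G$ in a suitable order. Under concatenation, these sequences form a finitely generated monoid $\Bc(G)$, and the greatest length of an atom of this monoid is the large Davenport constant $\DD(G)$. For abelian $G$, the monoid $\Bc(G)$ governs the arithmetic of Krull monoids with class group $G$. For non-abelian $G$, it is a C-monoid which is not Krull, and it has links to invariant theory (\cite{CDG}).

The omega invariant $\omega(G)$ measures how far the atoms of $\Bc(G)$ are from being prime. It is the least $m$ such that an atom dividing a product always divides a subproduct of at most $m$ factors. It bounds the catenary degree and all distances in sets of lengths (\cite[Proposition 3.6]{GK}). If $G$ is abelian, then $\omega(G)=\DD(G)$, because any subproduct containing the terms of an atom is divisible by that atom. This argument fails for non-abelian groups, since the terms left over need not form a product-one sequence. Oh \cite[Section 5]{Oh20} estimated $\omega(G)$ by means of the class semigroup of $\Bc(G)$. Finiteness questions for subsets of infinite groups are treated in \cite{FZ}, and recent work on the catenary degree can be found in \cite{Oh26}. The first exact value in the non-abelian setting is due to Geroldinger, Grynkiewicz, Oh, and Zhong \cite[Theorem 4.1]{GGOZ}. Using refinements of the Partition Theorem, they proved that $\omega(G)=\DD(G)=2n$ if $G$ is dihedral of order $2n$ with $n$ odd. This raises the question whether $\omega(G)=\DD(G)$ always holds and, if not, how far apart the two invariants can be.

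In the present paper, we answer both parts of this question. Theorem \ref{thm-general} shows that
\[
\DD(G)\le\omega(G)\le\tfrac32\bigl(\DD(G)-1\bigr)
\]
for all finite groups with $|G|\ge3$. Theorem \ref{thm-index2} shows that the lower bound is attained by every group with a cyclic subgroup of index two. This includes \cite[Theorem 4.1]{GGOZ}, of which we obtain a short new proof. Finally, Theorem \ref{thm-sharp} provides solvable groups for which $\omega(G)/\DD(G)$ is arbitrarily close to $\frac32$. Hence the supremum of this ratio over all finite groups equals $\frac32$, and it is not attained.

\section{Background on sequences}\label{sec2}

We follow the notation of \cite{GGOZ}. All groups are finite, $G'$ is the commutator subgroup of $G$, $C_n$ is a cyclic group of order $n$, and $[a,b]=\{x\in\Z\colon a\le x\le b\}$.

\subsection{Product-one sequences}
Sequences over $G$ are the elements of the free abelian monoid $(\Fc(G),\bdot)$ with basis $G$. Let $S\in\Fc(G)$. We write $|S|$ for its length, $S^{[k]}$ for its $k$-th power, $\la S\ra$ for the subgroup generated by its terms, and $S_X$ for the subsequence of all terms lying in $X\subset G$. If $T\mid S$ in $\Fc(G)$, then $S\wo T$ is obtained by deleting the terms of $T$. Equal terms are regarded as distinguishable whenever a sequence is partitioned. The set $\pi(S)$ of the products of all orderings of $S$ lies in one $G'$-coset, and
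\[
\Bc(G)=\{S\in\Fc(G)\colon 1_G\in\pi(S)\}.
\]
A cyclic shift of an ordering replaces its product by a conjugate. The small Davenport constant $\dd(G)$ is the greatest length of a sequence without nontrivial product-one subsequences.

The invariant $\omega(G)$ is the least $m$ with the following property: whenever an atom $U$ divides $U_1\bdot\ldots\bdot U_w$ in $\Bc(G)$, where $U_1,\ldots,U_w\in\Bc(G)$, it divides in $\Bc(G)$ the product of at most $m$ of these factors.

By \cite[Lemma 2.4 and Theorem 3.2]{GG}, we have
\begin{equation}\label{eq-index}
\dd(G)+1\le\DD(G)\le|G|\quad\text{and}\quad\DD(G)\le[G:H]\,\DD(H)\ \text{ for }H\le G.
\end{equation}
If $G$ is non-abelian and has a cyclic subgroup of index two, then (\cite{OW,GG})
\begin{equation}\label{eq-GG}
\dd(G)=\tfrac12|G|\quad\text{and}\quad\DD(G)=\tfrac12|G|+|G'|.
\end{equation}
Moreover, $\DD(C_n)=n$ and $\DD(C_n^2)=2n-1$ (\cite[Theorem 5.8.3]{GHK}).

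\subsection{Addition theorems}
A subset of an abelian group is aperiodic if its stabilizer is trivial. For a sequence $S$ over an additive abelian group, $\Sigma_t(S)$ is the set of sums of its subsequences of length $t$, and $\mathsf v_y(S)$ is the multiplicity of $y$ in $S$. We need the following three results.

\begin{proposition}\label{prop-add}\leavevmode
\begin{enumerate}
\item[1.] \textup{(Kneser; see \cite[Chapter 6]{GrBook})} If $A_1,\ldots,A_m$ are nonempty subsets of an abelian group and $A_1+\ldots+A_m$ is aperiodic, then $|A_1+\ldots+A_m|\ge1+\sum_i(|A_i|-1)$.
\item[2.] \textup{(DeVos, Goddyn, and Mohar \cite{DGM})} If $t\in[0,|S|]$ and $\Sigma_t(S)$ is aperiodic, then $|\Sigma_t(S)|\ge1-t+\sum_y\min\{t,\mathsf v_y(S)\}$.
\item[3.] \textup{(Alon and Dubiner \cite{AD})} For every $d\in\N$ there is $r_d\in\N$ such that, for all $n\in\N$, every sequence of length $r_dn$ over $C_n^d$ has a zero-sum subsequence of length $n$.
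\end{enumerate}
\end{proposition}

\section{General bounds}\label{sec3}

The goal of this section is the following result.

\begin{theorem}\label{thm-general}
Let $G$ be a finite group with $|G|\ge3$. Then $\DD(G)\le\omega(G)\le\frac32(\DD(G)-1)$.
\end{theorem}

By \emph{fusing} two terms $x$ and $y$ we mean replacing them by the single term $xy$. Suppose that $W',W''\in\Bc(G)$, that $x$ is a term of $W'$, and that $y$ is a term of $W''$. Then fusing $x$ and $y$ in $W'\bdot W''$ gives a product-one sequence, because $W'$ has a product-one ordering ending with $x$ and $W''$ has one starting with $y$. Conversely, undoing a fusion in a product-one sequence always gives a product-one sequence. The first item of the next lemma is a variant of \cite[Lemma 2.5]{GG}.

\begin{lemma}\label{lem-fuse}
Let $V\in\Fc(G)$ be nontrivial.
\begin{enumerate}
\item[1.] If $W=V\bdot T\in\Bc(G)$ and $|T|\ge\DD(G)$, then $T$ has a nontrivial product-one subsequence $R$ with $W\wo R\in\Bc(G)$.
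\item[2.] If $A_1,\ldots,A_m\in\Bc(G)$ and $W=V\bdot A_1\bdot\ldots\bdot A_m\in\Bc(G)$, then there is $J\subset[1,m]$ with $2|J|\le\DD(G)-1$ and $V\bdot\prod^\bullet_{j\in J}A_j\in\Bc(G)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We prove both items by induction on $|W|$.

1. Since $|W|>\DD(G)$, we have $W=W'\bdot W''$ with nontrivial $W',W''\in\Bc(G)$. If one factor contains no term of $V$, we take it as $R$. Otherwise we fuse a term of $V$ in $W'$ with a term of $V$ in $W''$, apply the induction hypothesis, and undo the fusion.

2. Any $A_j$ of length at most one is trivial or equal to $1_G$, and it may be discarded. If $W$ is then an atom, we get $2m+1\le|W|\le\DD(G)$ and are done. So let $W=W'\bdot W''$ as above. If $V$ has terms in both factors, we fuse two of them as before. Suppose that some $A_j$ has terms in both factors. In a product-one ordering of $A_j$, read cyclically, some term $x$ of $W'$ is immediately followed by a term $y$ of $W''$. Fusing $x$ and $y$ keeps both $A_j$ and $W$ product-one, so again we apply the induction hypothesis and undo the fusion. In the remaining case, one of the two factors equals $V\bdot\prod^\bullet_{j\in J_0}A_j$ for some $J_0\subset[1,m]$, and the induction hypothesis applies to it.
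\end{proof}

We fix some notation, which will be used again in Section \ref{sec4}. Suppose that an atom $U$ divides $U_1\bdot\ldots\bdot U_w$ in $\Bc(G)$. Write $U_i=P_i\bdot T_i$ such that $U=P_1\bdot\ldots\bdot P_w$, and set
\[
I_1=\{i\colon|P_i|=1\},\qquad I_2=\{i\colon|P_i|\ge2\},\qquad I=I_1\cup I_2.
\]
Choose $J\subset[1,w]\setminus I$ of least cardinality such that
\begin{equation}\label{eq-W}
W={\prod}^\bullet_{i\in I}T_i\bdot{\prod}^\bullet_{j\in J}U_j\in\Bc(G).
\end{equation}
This is possible because $[1,w]\setminus I$ satisfies \eqref{eq-W}. Then $U$ divides $\prod^\bullet_{i\in I\cup J}U_i$ in $\Bc(G)$, so our task is to bound $|I|+|J|$. Clearly,
\begin{equation}\label{eq-I}
|I_1|+2|I_2|\le|U|\le\DD(G).
\end{equation}
For $i\in I_1$, let $g_i$ be the term of $P_i$, so that $g_i^{-1}\in\pi(T_i)$. If $I_2=\emptyset$, then inverting a product-one ordering of $U$ shows that $\prod^\bullet_{i\in I}T_i\in\Bc(G)$. Thus
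\begin{equation}\label{eq-easy}
I_2=\emptyset\quad\text{implies}\quad J=\emptyset.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm-general}]
Since $|G|\ge3$, we have $\DD(G)\ge3$. If $I_2=\emptyset$, then $|I|+|J|\le\DD(G)\le\frac32(\DD(G)-1)$. Otherwise $|I|\le\DD(G)-1$ by \eqref{eq-I}, while $2|J|\le\DD(G)-1$ by Lemma \ref{lem-fuse}.2 (if all $T_i$ with $i\in I$ are trivial, then $J=\emptyset$). This proves the upper bound.

The lower bound is standard. Let $U=h_1\bdot\ldots\bdot h_{\DD(G)}$ be an atom, and let $U^{-1}$ be the atom formed by the inverses of its terms. Then $U\bdot U^{-1}$ is the product of the $\DD(G)$ sequences $h_i\bdot h_i^{-1}$. If $U$ divided a proper subproduct, then some $h_i\bdot h_i^{-1}$ would divide $U^{-1}$ in $\Bc(G)$. This is impossible since $|U^{-1}|\ge3$.
\end{proof}

\section{On groups with a cyclic subgroup of index two}\label{sec4}

\begin{theorem}\label{thm-index2}
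Let $G$ be a finite group with $|G|\ge3$ which has a cyclic subgroup of index two. Then $\omega(G)=\DD(G)$. In particular, for the dihedral group of order $2n$ we have $\omega(G)=2n$ if $n$ is odd and $\omega(G)=3n/2$ if $n$ is even, and for the dicyclic group of order $4n$, $n\ge2$, we have $\omega(G)=3n$.
\end{theorem}

If $G$ is abelian, then $J=\emptyset$ in \eqref{eq-W}, and the theorem follows. For the rest of this section, let $G$ be non-abelian, with center $Z$ and with a cyclic subgroup $N$ of index two. Then $Z\le N$. We set $n=|N|$ and $z=|Z|$. Elements of $N$ are called \emph{rotations}, and all other elements are called \emph{reflections}, whatever their order.

Choose a reflection $\tau$ and write $\overline N=N/Z$ additively. For $g=x\tau^e$, with $x\in N$ and $e\in\{0,1\}$, let $\overline g=xZ\in\overline N$. The map $\delta\colon\overline N\to G'$, $xZ\mapsto\tau x\tau^{-1}x^{-1}$, is an isomorphism. For $S\in\Fc(G)$, we define
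\[
\Sigma^{(t)}(S)=\{\overline h_1+\ldots+\overline h_j\colon h_1\bdot\ldots\bdot h_j\mid S\text{ contains exactly $t$ reflections}\},
\]
where $j=0$ is allowed. Suppose that $S$ has $2\ell>0$ reflections. Move all factors $\tau$ in an ordered product of $S$ to the right. Up to a factor independent of the ordering, the result is $\delta(\sum\overline g)$, where $g$ runs over the terms preceded by an odd number of reflections. These terms can form any subsequence with exactly $\ell$ reflections. Hence (compare \cite[Section 4]{GGOZ})
\begin{equation}\label{eq-pi}
|\pi(S)|=|\Sigma^{(\ell)}(S)|.
\end{equation}

Let $\Kc$ be the set of subgroups of $G$ containing $Z$. We say that $K\in\Kc$ has type I if $K\le N$, and type II otherwise, and we set $\overline K=(K\cap N)/Z$. Since $\tau^2\in Z$ and $\tau$ inverts $\overline N$, for every $H\le\overline N$ and $y\in\overline N$ the rotations with $\overline g\in H$ and the reflections with $\overline g\in y+H$ together form a subgroup of type II. For $K_0<K$ in $\Kc$, let
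\[
\beta_K(K_0)=\begin{cases}[K:K_0]-1&\text{if $K_0$ and $K$ have the same type},\\ [K:K_0]+[G:K]-2&\text{otherwise}.\end{cases}
\]
We call $S\in\Fc(K)$ \emph{$K$-rich} if $|S_{K\setminus K_0}|\ge\beta_K(K_0)$ for all $K_0<K$ in $\Kc$. If $K$ has type II, the choice $K_0=K\cap N$ shows that such a sequence has at least $[G:K]$ reflections.

\begin{lemma}\label{lem-absorb}
Let $K\in\Kc$, $W\in\Bc(G)$, and $A\in\Bc(K)$ with $A\mid W$ in $\Fc(G)$. If $W'=W\wo A$ has a $K$-rich subsequence, then $W'\in\Bc(G)$.
\end{lemma}

\begin{proof}
The sequence $S=W'_K$ is $K$-rich. Let $r$ be its number of reflections and $d=[G:K]$. If $K$ has type II, we choose $\tau\in K$. Then $\overline g\in\overline K$ for all $g\in K$. We first show that
\begin{equation}\label{eq-full}
\Sigma^{(t)}(S)=\overline K\quad\text{for all $t\in[0,r]$ with }|2t-r|\le d.
\end{equation}
Let $H\le\overline K$ be the stabilizer of $\Sigma^{(t)}(S)$, and assume to the contrary that $q=[\overline K:H]>1$. Let $s$ be the number of rotations in $S$ with $\overline g\notin H$, and let $v$ be the greatest number of reflections in $S$ with $\overline g$ in a single $H$-coset. Modulo $H$, the set $\Sigma^{(t)}(S)$ is aperiodic. It is the sum of $s$ sets of cardinality two and of the set of $t$-term sums of the reflections, which is therefore aperiodic as well. We apply Proposition \ref{prop-add}.1 and \ref{prop-add}.2, distinguishing whether no coset, one coset, or several cosets contain more than $t$ reflections. This gives
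\[
|\Sigma^{(t)}(S)|/|H|\ge1+s+\min\{r-t,\ r-v,\ t\}.
\]
If $K$ has type I, richness gives $s\ge q-1$. If $K$ has type II, it gives $s+r-v\ge q-1$ and $s+r\ge2q+d-2$, and the latter yields $s+\min\{t,r-t\}\ge s+\frac{r-d}2\ge q-1$. In both cases $\Sigma^{(t)}(S)=\overline K$, contradicting $q>1$. Thus \eqref{eq-full} holds.

The lemma is clear if $W\in\Fc(N)$. Otherwise, let $W$ and $W'$ have $2\ell$ and $2\ell'$ reflections, respectively; both numbers are positive. Since $\pi(W')\subset\pi(W)$, it suffices by \eqref{eq-pi} to show that $\Sigma^{(\ell)}(W)\subset\Sigma^{(\ell')}(W')$. For type I this follows at once from \eqref{eq-full} with $t=0$.

Let $K$ have type II, and let $Y=W_{G\setminus K}$ have $r_Y$ reflections. Then $W'=S\bdot Y$ and $2\ell'=r+r_Y$. A given $y\in\Sigma^{(\ell)}(W)$ is congruent modulo $\overline K$ to the sum of the $\overline g$ over some $T\mid Y$. Let $t_Y$ be the number of reflections in $T$. If $2t_Y-r_Y>d$, then $t_Y>d=[\overline N:\overline K]$, so we can delete from $T$ at least one and at most $d$ reflections with sum in $\overline K$. If $2t_Y-r_Y<-d$, we can likewise add such reflections from $Y\wo T$. Repeating this, we arrive at $|2t_Y-r_Y|\le d$. Then $t=\ell'-t_Y$ satisfies $|2t-r|\le d\le r$, and \eqref{eq-full} gives $y\in\Sigma^{(\ell')}(W')$.
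\end{proof}

\begin{lemma}\label{lem-small}
Let $K\in\Kc$, $h=|\overline K|$, and $d=[G:K]$. Every $K$-rich sequence has a $K$-rich subsequence of length at most $h-1$ if $K$ has type I, and at most $2h+d-2$ if $K$ has type II.
\end{lemma}

\begin{proof}
Let $S$ be a minimal $K$-rich subsequence, which we may suppose to be nontrivial. Call $K_0<K$ in $\Kc$ \emph{tight} if $|S_{K\setminus K_0}|=\beta_K(K_0)$. By minimality, each term of $S$ lies outside some tight subgroup. Let $K_0$ and $K_1$ be tight and incomparable, so that $[K:K_0\cap K_1]\ge[K:K_0]+[K:K_1]$. At most $\beta_K(K_0)+\beta_K(K_1)$ terms of $S$ lie outside $K_0\cap K_1$. If $K$ has type II and both $K_0$ and $K_1$ have type I, this count improves by $d$, because the reflections were counted twice. In all cases the count is at most $\beta_K(K_0\cap K_1)$. Hence intersections of tight subgroups are tight. The smallest tight subgroup $K_*$ contains no term of $S$, whence $|S|=\beta_K(K_*)\le\beta_K(Z)$, as claimed.
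\end{proof}

For $K\in\Kc$ with $h=|\overline K|$, we set
\[
f(K)=\begin{cases}(z+1)h-2&\text{if $K$ has type I},\\ n+1&\text{if $K$ has type II and $h=1$},\\ n+h+1&\text{if $K$ has type II and $h>1$}.\end{cases}
\]
By \eqref{eq-GG}, we have $f(G)=\DD(G)+1$. We claim that
\begin{equation}\label{eq-f}
f(K)-f(K_0)\ge\beta_K(K_0)+1\quad\text{for all $K_0<K$ in $\Kc$}.
\end{equation}
Let $h_0=|\overline{K_0}|$ and $q=h/h_0$. If the types agree, then $q\ge2$, and the left side is at least $2(q-1)\ge q$, except for type II with $h_0=1$, where it equals $q$. If the types differ, then $n=zhd$ with $d=[G:K]$, and the left side is at least
\[
zh(d-1)+(z+1)(h-h_0)+2\ge2q+d-1.
\]
This proves \eqref{eq-f}.

The idea of bounding the number of terms of an atom in each subgroup comes from \cite[Section 4]{GGOZ}, where similar bounds are obtained for dihedral groups.

\begin{proposition}\label{prop-sub}
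Let $P$ be a proper subsequence of an atom $U$ of $\Bc(G)$. Then $|P_K|\le f(K)$ for all $K\in\Kc$.
\end{proposition}

\begin{proof}
Assume to the contrary that $K$ is minimal with $|P_K|>f(K)$. Then $d=[G:K]\ge2$, and $P_K$ is $K$-rich by \eqref{eq-f}. Let $S\mid P_K$ be given by Lemma \ref{lem-small}, and let $h=|\overline K|$. If $K$ has type I, then $|P_K|-|S|\ge zh=|K|$. If $K$ has type II and $h=1$, then $|P_K|-|S|\ge zd-d+2\ge2z=|K|$. If $K$ has type II and $h>1$, then $\dd(K)=zh$ by \eqref{eq-GG}, and
\[
|P_K|-|S|-zh\ge zh(d-1)-h-d+4\ge(h-1)(d-2)+2>0.
\]
Thus $|P_K|-|S|>\dd(K)$ in all cases, and $P_K\wo S$ has a nontrivial product-one subsequence $A$. By Lemma \ref{lem-absorb}, the nontrivial sequence $U\wo A$ is product-one, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-index2}]
We use the notation of \eqref{eq-W}. By Theorem \ref{thm-general}, it remains to prove $|I|+|J|\le\DD(G)$. By \eqref{eq-I} and \eqref{eq-easy}, we may suppose that $I_2\ne\emptyset$. Then $P=\prod^\bullet_{i\in I_1}g_i$ is a proper subsequence of $U$. For $K\in\Kc$, let
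\[
\mu(K)=|\{i\in I_1\colon T_i\in\Fc(K)\}|+2\,|\{j\in J\colon U_j\in\Fc(K)\}|.
\]
We claim that $\mu(K)\le f(K)$ for all $K\in\Kc$. Assume that $K$ is a minimal counterexample. Since $T_i\in\Fc(K)$ implies $g_i\in K$, the first summand of $\mu(K)$ is at most $|P_K|\le f(K)$. Hence $U_j\in\Fc(K)$ for some $j\in J$. Let $S$ be the product of all the other sequences counted by $\mu(K)$. A product-one sequence cannot have exactly one term outside a subgroup. Therefore, for all $K_0<K$ in $\Kc$,
\[
|S_{K\setminus K_0}|\ge\mu(K)-\mu(K_0)-2\ge f(K)-f(K_0)-1\ge\beta_K(K_0).
\]
So $S$ is $K$-rich, and Lemma \ref{lem-absorb} gives $W\wo{U_j}\in\Bc(G)$, contradicting the choice of $J$.

Taking $K=G$, we obtain $|I_1|+2|J|\le\DD(G)+1$. Adding \eqref{eq-I} gives $2(|I|+|J|)\le2\DD(G)+1$, as required. The explicit values follow from \eqref{eq-GG}.
\end{proof}

\section{On the optimality of the upper bound}\label{sec5}

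\begin{theorem}\label{thm-sharp}
For every $\varepsilon>0$, there is a finite solvable group $G$ with $\omega(G)>(\frac32-\varepsilon)\DD(G)$.
\end{theorem}

We will construct a group $G$ with a dihedral quotient of order $2k$, and an atom of length about $2k$ almost all of whose terms are trivial in that quotient. Covering the terms of this atom will take about $2k$ factors, and making the rest product-one will take about $k$ more. The main work is to show that $\DD(G)$ is still only about $2k$. We begin with two general lemmas.

A sequence $S$ is called \emph{$s$-robust} if at least $s$ of its terms lie outside each proper subgroup of $\la S\ra$. A product of $s$-robust sequences is $s$-robust. The next proof combines the two ways of enlarging $\pi(T)$ used in \cite[Section 3]{Gr13} with the averaging argument of Erd\H os and Heilbronn \cite{EH}.

\begin{lemma}\label{lem-sat}
Let $H$ be a metabelian group whose order has at most $\lambda\ge1$ prime factors, counted with multiplicity. Let $e\ge2$ be a multiple of $\exp(H')$ and let $s\ge18\lambda^3e\log_2e$. Then every $s$-robust sequence $S$ with $\la S\ra=H$ has a subsequence $T$ with $|T|\le s$ such that $\pi(T)$ is a full $H'$-coset.
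\end{lemma}

\begin{proof}
We build $T$ in steps, starting with the trivial sequence. Suppose that $|T|<s$ and that $X=\pi(T)$ has density $\xi=|X|/|H'|<1$. The set $B$ of terms of $S\wo T$ generates $H$. For a permutation $\psi$ of the coset $XH'$, let $\partial(\psi)=|\psi(X)\setminus X|$. Then $\partial(\psi^{-1})=\partial(\psi)$ and $\partial(\psi\psi')\le\partial(\psi)+\partial(\psi')$. Let $\gamma$ be the maximum of $\partial$ over the conjugations by $x$ and the right multiplications by $xyx^{-1}y^{-1}$, where $x,y\in B$. Since
\[
xX\cup Xx\subset\pi(T\bdot x)\quad\text{and}\quad Xxy\cup Xyx\subset\pi(T\bdot x\bdot y),
\]
we can increase $|\pi(T)|$ by at least $\gamma$ by appending at most two terms.

Let $Y_j$ be generated by the conjugates of these commutators by products of at most $j$ elements of $B$. If $Y_j=Y_{j+1}$, then $Y_j$ is normal and hence equals $H'$. So $Y_\lambda=H'$, and at most $\lambda$ of the given generators of $Y_\lambda$ suffice to generate it. As $H'$ is abelian, each $h\in H'$ is a product of at most $\lambda e$ of them. Thus $|Xh\setminus X|\le\lambda e(2\lambda+1)\gamma\le M\gamma$, where $M=3\lambda^2e$. The mean of $|Xh\setminus X|$ over $h\in H'$ is $|X|(1-\xi)$. Hence one step raises $\xi$ by at least $\xi(1-\xi)/M$, which multiplies $\xi/(1-\xi)$ by at least $1+1/M$. So $M$ steps at least double this ratio. As long as $\xi<1$, it lies strictly between $e^{-\lambda}$ and $e^\lambda$. Therefore $\xi=1$ after at most $M\lceil2\lambda\log_2e\rceil\le s/2$ steps.
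\end{proof}

Note that $\pi(T_1)$ is then a full $H'$-coset for every $T_1\in\Fc(H)$ with $T\mid T_1$.

\begin{lemma}\label{lem-gp}
For all $r\in\N$ and $\lambda\in\N_0$, there is $\kappa(r,\lambda)\in\N$ with the following property. Let $M>4\lambda$ be an integer and let $S$ be a sequence with $|S|\ge\kappa(r,\lambda)M$. Suppose that every chain $H_0<\ldots<H_j$ of subgroups generated by subsequences of $S$ has $j\le\lambda$. Then there is $T\mid S$ with $|T|\ge rM$ such that every subsequence of $T$ of length $M$ is $\frac M2$-robust and generates $\la T\ra$.
\end{lemma}

\begin{proof}
We may take $\kappa(r,0)=r$. For $\lambda\ge1$, set $\kappa(r,\lambda)=2^{4\lambda r}\kappa(r,\lambda-1)+2r$. If a proper subgroup of $H=\la S\ra$ contains $\kappa(r,\lambda-1)M$ terms of $S$, we apply induction to these terms. Otherwise we select $T$ in $\lfloor M/(2\lambda)\rfloor$ rounds of $4\lambda r$ terms each, so that $rM\le|T|\le2rM$. Each new term is an unused term lying outside all proper subgroups of $H$ which are generated by some of the earlier terms of the same round, including the trivial subgroup. There are at most $2^{4\lambda r}$ such subgroups, so the choice is possible. The terms of one round which lie in a given proper subgroup of $H$ successively generate a strictly increasing chain, so there are at most $\lambda$ of them. Hence every proper subgroup of $H$ contains at most $M/2$ terms of $T$, and the assertion follows.
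\end{proof}

\subsection{The groups}
Fix an odd prime $c$, set $u=2c-2$, and let $\ell$ be a prime which is sufficiently large in terms of $c$. The symbols $O$ and $o$ refer to $\ell\to\infty$ with $c$ fixed. By Linnik's theorem \cite{Li}, every reduced residue class modulo $m$ contains a prime of size $m^{O(1)}$. So there is a prime $p\le\ell^{O(1)}$ with $p\equiv1\pmod{\ell^{2c}}$ which is a primitive root modulo $c$. In particular, $p>(\ell+1)^u$. We set
\[
q=p^2,\qquad n=\ell q,\qquad k=cn.
\]
Let $\chi\in\mathbb F_p^\times$ have order $\ell$, and let
\[
F=\la x,y\colon x^p=y^\ell=1,\ yxy^{-1}=x^\chi\ra,\qquad D=\la\rho,\sigma\colon\rho^k=\sigma^2=1,\ \sigma\rho\sigma=\rho^{-1}\ra.
\]
Let $\zeta$ be a primitive $c$-th root of unity, $\mathcal O=\Z[\zeta]/q\Z[\zeta]$, and $N=\mathcal O\oplus\mathcal O\cong C_q^u$. The group $D$ acts on $N$ by $\rho(\alpha,\beta)=(\zeta\alpha,\zeta^{-1}\beta)$ and $\sigma(\alpha,\beta)=(\beta,\alpha)$. We define the solvable group
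\[
G=F\times(N\rtimes D),
\]
written multiplicatively, and its subgroups
\[
G_0=F\times(N\rtimes\la\rho\ra),\qquad Z=\la\rho^c\ra\cong C_n,\qquad A=N\times Z,\qquad C=F\times A.
\]
Then $[G:G_0]=2$ and $[G_0:C]=c$. The subgroups $Z$, $A$, and $C$ are normal in $G_0$, with $Z$ central in $G_0$ and $A$ central in $C$.

We have $G_0'\le\la x\ra\times N$ and $|G_0|=c\ell^2p^{4c-1}$. Hence Lemma \ref{lem-sat} applies to all subgroups of $G_0$ with
\[
s=\lceil18(4c+2)^3q\log_2q\rceil=o(n),
\]
and we keep this value of $s$. For subgroups of $F$, the lemma applies with $q/2$ in place of $s$ (take $\lambda=2$ and $e=p$).

\subsection{The Davenport constants}

\begin{lemma}\label{lem-d}
We have $\dd(F\times N)\le n+o(n)$, $\dd(C)\le2n+o(n)$, and $\dd(G_0)\le(c+\kappa_0)n$, where $\kappa_0=3+\kappa(r_2,11)$ is an absolute constant.
\end{lemma}

\begin{proof}
Let $(B,j)$ be $(N,1)$ or $(A,2)$. The Sylow $p$-subgroup $P$ of $F\times B$ is normal, with quotient $C_\ell^j$. For every $F_1\le F$, the Sylow $p$-subgroup of $F_1/F_1'\times B$ embeds into $C_q^{2c}$. Let $S\in\Fc(F\times B)$ with $|S|\ge(j\ell+\kappa(r_{2c},2))q$. We repeatedly apply Lemma \ref{lem-gp}, with $M=q$, to the $F$-components of the terms, followed by Proposition \ref{prop-add}.3. This gives $j\ell$ disjoint subsequences $S_i$ of length $q$ with the following properties: the $F$-components of $S_i$ form a $\frac q2$-robust sequence, generating $F_i$ say, and the product of $S_i$ in $F_i/F_i'\times B$ has order dividing $\ell$.

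Since $\DD(C_\ell^j)\le j\ell$, some nonempty product $R$ of the $S_i$ satisfies $\pi(R)\subset P$. Its $F$-components are $\frac q2$-robust, and generate $F_*$ say. The product of $R$ in $F_*/F_*'\times B$ is a $p$-element of order dividing $\ell$, so it is trivial. By Lemma \ref{lem-sat}, we get $\pi(R)=F_*'$, and $R$ is product-one. This proves the first two bounds.

Next, let $H\le G_0$ contain an element $g\notin C$. Then $g$ acts on $N$ as $\rho^i$ with $c\nmid i$. So $H\cap N$ is $\rho$-invariant. Since $\zeta^i-1$ is a unit of $\mathcal O$, the map $v\mapsto gvg^{-1}v^{-1}$ permutes $H\cap N$, whence $H\cap N\le H'$. Thus $H/H'$ is a section of $G_0/N\cong F\times C_k$, and its $\{p,\ell\}$-part embeds into $C_n^2$. As $p$ is inert in $\Z[\zeta]$, the $\la\rho\ra$-module $N$ has length $4$, while $|G_0/N|$ has $6$ prime factors. Allowing one further step for the trivial subgroup, we see that every sequence over $G_0\setminus C$ satisfies the chain condition of Lemma \ref{lem-gp} with $\lambda=11$.

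Let $S\in\Fc(G_0)$ with $|S|\ge(c+\kappa_0)n$. We look for a nontrivial product-one subsequence, so we may suppose that $|S_C|\le\dd(C)\le3n$. Lemma \ref{lem-gp}, with $M=n$, and Proposition \ref{prop-add}.3 give $c$ disjoint $\frac n2$-robust subsequences $S_i\mid S_{G_0\setminus C}$ of length $n$ such that the product of $S_i$ in $\la S_i\ra/\la S_i\ra'$ has order dividing $c$. Some nonempty product $R$ of them satisfies $\pi(R)\subset C$. Since $c\nmid|C|$, the product of $R$ in $\la R\ra/\la R\ra'$ is trivial. As $\frac n2\ge s$, Lemma \ref{lem-sat} shows that $R$ is product-one.
\end{proof}

In an ordered sequence $(g_1,\ldots,g_m)$ over $G_0$, the \emph{position} of the term $g_i$ is the coset $g_1\cdots g_{i-1}C$. The component of the product in $N\rtimes\la\rho\ra$ does not change under a reordering which keeps the position of every term, since the position determines how the preceding terms act on $N$.

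\begin{lemma}\label{lem-pos}
Let $L\in\{\{1_G\},Z,A\}$, and let $T$ be an ordered sequence over $G_0$ with product $h\in L$. Suppose that at least $\DD(C/L)$ terms of $T$ are marked, and that all marked terms lie in $C$ and have position $gC$. Then there are a nontrivial subsequence $R$ of marked terms, an element $w\in\pi(R)\cap L$, and an ordering of $T\wo R$ with product $gw^{-1}g^{-1}h$ in which all terms keep their positions.
\end{lemma}

\begin{proof}
Write $T=(Q_0,t_1,Q_1,\ldots,t_j,Q_j)$, where the $t_i$ are the marked terms and the $Q_i$ are possibly empty strings. As $C$ centralizes $L$, we may suppose that $g$ is the product of $Q_0$. The products of the $j$ strings $Q_1,\ldots,Q_{j-1}$, and $Q_jQ_0$ lie in $C$. Together with the $t_i$, they form a product-one sequence over $C/L$. Lemma \ref{lem-fuse}.1 yields $R$ and $w$, and an arrangement of these strings and of the remaining marked terms with product in $L$. After a cyclic shift, we obtain an ordering of $T\wo R$ which begins with $Q_0$, ends with $Q_j$, and has product $h'\in L$. All terms keep their positions. Insert $R$, ordered so that its product is $w$, directly after $Q_0$. This gives an ordering of $T$ with the original positions and with product $gwg^{-1}h'\in L$. Since $L\le N\rtimes\la\rho\ra$, this product equals $h$.
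\end{proof}

\begin{proposition}\label{prop-D}
We have $\DD(G)\le2(c+\kappa_0+1)n$.
\end{proposition}

\begin{proof}
By \eqref{eq-index}, it suffices to show that every atom $U$ of $\Bc(G_0)$ has length at most $(c+\kappa_0+1)n$. For $H\le G_0$, let $t(H)=|U_{G_0\setminus H}|$ and $b(H)=c(t(H)+cq)$. Start with $H=\la U\ra$, and replace $H$ by a proper subgroup $H_1$ with $t(H_1)<b(H)+s$ as long as there is one. After at most $4c+2$ steps, we obtain $H\le\la U\ra$ with
\begin{equation}\label{eq-H}
t(H)\le b(H)=O(s)=o(n)\quad\text{and}\quad t(H_1)\ge b(H)+s\ \text{ for all }H_1<H.
\end{equation}

\smallskip\noindent
CASE 1. $\la U\ra\le HC$.

Consider ordered subsequences $T$ of $U$ which contain all terms outside $H$ and whose product $h$ satisfies
\[
h\in H\cap A\quad\text{and}\quad h\,\pi(U\wo T)\subset H'.
\]
A product-one ordering of $U$ is such a sequence. Choose $T$ as short as possible, and assume that $|T|\ge b(H)$. Then $T$ contains $cq$ disjoint strings, each consisting of $c$ consecutive terms from $H$. Each of them has a nonempty substring with product in $C$, and at least $q$ of these substrings start at the same position $gC$. By the case hypothesis, we may take $g\in H$. We regard each of these substrings as a single marked term. Since $q\ge|F|\ge\DD(C/A)$, Lemma \ref{lem-pos} applies with $L=A$. It removes terms with product $w\in H\cap A$ and changes the product $h$ to $gw^{-1}g^{-1}h$, which lies in $H\cap A$ and is congruent to $w^{-1}h$ modulo $H'$. So the shorter sequence has the required properties too, a contradiction.

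Thus $|T|<b(H)$. By \eqref{eq-H}, the sequence $S=U\wo T$ is $s$-robust and generates $H$. Let $S_1\mid S$ be the subsequence provided by Lemma \ref{lem-sat}. If $|S|-|S_1|\ge\dd(H)+2$, then $S\wo{S_1}$ has a nontrivial proper product-one subsequence $R$. The set $h\,\pi(S\wo R)$ is a full $H'$-coset contained in $H'$. Hence $U\wo R$ is product-one, a contradiction. Therefore
\[
|U|\le\dd(H)+o(n),
\]
and Lemma \ref{lem-d} gives the required bound. All atoms of $\Bc(C)$ fall under this case, so we also obtain
\begin{equation}\label{eq-DC}
\DD(F\times N)\le n+o(n)\quad\text{and}\quad\DD(C)\le2n+o(n).
\end{equation}

\smallskip\noindent
CASE 2. $\la U\ra\not\le HC$.

Since $[G_0:C]$ is prime, we have $H\le C$, so that $|U|\le|U_C|+o(n)$. Choose a product-one ordering of $U$ in which as many terms from $C$ as possible have position $C$. Assume that $\DD(C/Z)=\DD(F\times N)$ terms from $C$ share some other position. We mark them and apply Lemma \ref{lem-pos} with $L=Z$. As $Z$ is central in $G_0$, the resulting ordering of $U\wo R$ has product $w^{-1}$. Appending $R$ gives a product-one ordering of $U$ with more terms from $C$ at position $C$, a contradiction. Furthermore, fewer than $\DD(C)$ terms from $C$ have position $C$. Otherwise Lemma \ref{lem-pos} with $L=\{1_G\}$ would split $U$ into two product-one sequences, both nontrivial because $U\notin\Fc(C)$. Now \eqref{eq-DC} gives
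\[
|U|\le(c-1)\DD(F\times N)+\DD(C)+o(n)\le(c+1)n+o(n).\qedhere
\]
\end{proof}

\subsection{An atom which is far from prime}

\begin{proposition}\label{prop-omega}
We have $\omega(G)\ge u(n-1)+k$.
\end{proposition}

\begin{proof}
Choose $\epsilon_1,\ldots,\epsilon_u\in\mathbb F_p$ with sum zero such that
\begin{equation}\label{eq-generic}
\theta_1\epsilon_1+\ldots+\theta_u\epsilon_u\ne0\quad\text{for every non-constant }\theta\in(\la\chi\ra\cup\{0\})^u.
\end{equation}
This is possible because each $\theta$ excludes a proportion $1/p$ of the vectors with sum zero, and $(\ell+1)^u<p$. Let $d_1=d_c=\sigma$, and let $d_i=\rho$ for the other $i\in[1,u]$. Then $\delta_i=d_1\cdots d_i$ equals $\sigma\rho^{i-1}$ for $i<c$ and $\rho^{i-u}$ for $i\ge c$. Let $v=(1,0)\in N$ and $v_i=\delta_iv\delta_i^{-1}$. Thus $v_i=(0,\zeta^{i-1})$ for $i<c$ and $v_i=(\zeta^{i-u},0)$ for $i\ge c$, so that $v_1,\ldots,v_u$ is a basis of $N\cong C_q^u$. With $v_0=v_1\cdots v_u$, we set
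\[
a=yv,\qquad b_1=x^{\epsilon_1}y\,v_0d_1,\qquad b_i=x^{\epsilon_i}y\,d_i\ \text{ for }i\in[2,u],
\]
and
\[
U=b_1\bdot\ldots\bdot b_u\bdot a^{[u(n-1)]}.
\]
The element $a$ has order $n$.

To see that $U$ is an atom, consider a product $b_{i_1}a^{j_1}\cdots b_{i_t}a^{j_t}$ with distinct indices $i_\nu$, with $i_1=1$, and with all $j_\nu\ge0$. Let $s_\nu=\sum_{\mu\le\nu}(j_\mu+1)$. The $F$-component of the product is $x^{E}y^{s_t}$, where $E=\sum_\nu\chi^{s_{\nu-1}}\epsilon_{i_\nu}$. By \eqref{eq-generic}, it is trivial if and only if $t=u$ and $j_\nu\equiv-1\pmod\ell$ for all $\nu$. Suppose that this holds, and let $i_m=c$. The image of the product in $D$ is $\sigma\rho^{m-2}\sigma\rho^{u-m}=\rho^{2(c-m)}$, which is trivial if and only if $m=c$. In that case the product equals $v_0v_1^{j_1}\cdots v_u^{j_u}$, which is trivial if and only if $j_\nu\equiv-1\pmod q$ for all $\nu$. Consequently,
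\begin{equation}\label{eq-one}
b_1a^{n-1}\cdots b_ua^{n-1}=1_G,
\end{equation}
and the only product-one subsequence of $U$ containing $b_1$ is $U$ itself. So $U$ is an atom.

Since $k$ is odd, the involutions $\tau_1=\rho\sigma$ and $\tau_2=\rho^{-1}\sigma$ generate $D$. Hence $b_1=g_0g_1\cdots g_r$ with $g_0=x^{\epsilon_1}yv_0$ and $g_1,\ldots,g_r\in\{\tau_1,\tau_2\}$. The element $\tau'=b_1^{-1}\tau_1b_1$ has image $\tau_2$ in $D$, and $\tau_1b_1\tau'=b_1$. By \eqref{eq-one}, the sequence
\[
B=\tau_1\bdot\tau'\bdot b_1\bdot\ldots\bdot b_u\bdot(a^{-1})^{[u]}
\]
is product-one. We have
\[
B\bdot(a\bdot a^{-1})^{[u(n-1)]}\bdot{\prod}^\bullet_{i\in[0,r]}(g_i\bdot g_i^{-1})=U\bdot W,
\]
where $W=(a^{-1})^{[un]}\bdot\tau_1\bdot\tau'\bdot\prod^\bullet_{i\in[0,r]}(g_i\bdot g_i^{-1})$. This sequence is product-one because $a^n=1_G$ and $g_0\cdots g_r\tau'g_r^{-1}\cdots g_0^{-1}\tau_1=1_G$.

Consider a subproduct of the left side which is divisible by $U$ in $\Bc(G)$. It contains $B$, the only factor in which $b_2$ occurs. It contains all $u(n-1)$ factors $a\bdot a^{-1}$, since $a$ occurs in no other factor. Suppose that it contains $m_1$ factors $\tau_1^{[2]}$ and $m_2$ factors $\tau_2^{[2]}$. Dividing by $U$ and passing to $D$, we see that $\tau_1^{[2m_1+1]}\bdot\tau_2^{[2m_2+1]}$ is product-one. In a product-one ordering, let $j$ be the number of terms $\tau_1$ in odd places minus their number in even places. The corresponding number for $\tau_2$ is $-j$, and the product is $\rho^{2j}$. So $j$ is an odd multiple of $k$, whence $2m_1+1\ge k$ and $2m_2+1\ge k$. Therefore the subproduct has at least $1+u(n-1)+(k-1)$ factors.
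\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-sharp}]
For $\ell$ sufficiently large, we have $u(n-1)+k=(3c-2)n-u\ge(3c-3)n$. By Propositions \ref{prop-D} and \ref{prop-omega},
\[
\frac{\omega(G)}{\DD(G)}\ge\frac{3c-3}{2(c+\kappa_0+1)}.
\]
Since $\kappa_0$ does not depend on $c$, the right side tends to $\frac32$ as the prime $c$ tends to infinity.
\end{proof}

\end{document}
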